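\documentclass[11pt,fleqn]{article}
\usepackage{fullpage}
\usepackage{amssymb}
\usepackage{latexsym}
\usepackage{amsmath}

\newtheorem{theo}{Theorem}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newenvironment{proof}{\noindent{\bf Proof: }}{\hfill$\Box$\par\medskip}
\newcommand{\Rd}{{\mathbb{R}^{d}}}
\newcommand{\dist}{\mathrm{dist}}

\title{The Maximum Traveling Salesman Problem\\
under Polyhedral Norms, One City at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the problem of finding a longest tour through $n$ points of $\Rd$
under a fixed polyhedral norm with $f$ facets. Barvinok, Fekete, Johnson,
Tamir, Woeginger, and Woodroofe proved that it can be solved in time
$O(n^{f-2}\log n)$. We give a short, self-contained proof of their theorem.
The cities are inserted one by one, and two exchange arguments show that a
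search of constant size restores optimality after each insertion. No linear
programming, network flow algorithm, or dynamic programming is needed.

The proof also gives a stronger bound: the running time is $O(n\log n)$ for
every fixed polyhedral norm, and the unit ball need not be symmetric.
\end{abstract}

\section{Introduction}
\label{sec:intr}

An instance of the {\em Maximum Traveling Salesman Problem\/} (Maximum TSP)
specifies $n$ {\em cities\/} and a distance for each ordered pair of them. One
asks for a {\em tour}, that is, a cyclic order $c_1,\ldots,c_n$ of the cities,
whose length $\sum_{i=1}^n \dist(c_i,c_{i+1})$ is as large as possible. Here
$c_{n+1}=c_1$.

Our cities are points of $\Rd$, and distances come from a {\em polyhedral
norm}. The unit ball of such a norm is a centrally symmetric polytope. If it has
$f$ facets, it can be written as $\{x: x\cdot h\le 1 \mbox{ for all } h\in H\}$,
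where $H$ contains one vector per facet, and then
\begin{equation}
\label{eq:dist}
\dist(x,y)=\max_{h\in H}\ (x-y)\cdot h .
\end{equation}
The Rectilinear and Sup norms in the plane are examples with $f=4$. Without
central symmetry, the same formula defines a {\em polyhedral quasi-norm}.
Running times refer to the real number RAM, in which an arithmetic operation or
a comparison costs one unit.

Finding a {\em shortest\/} tour is NP-hard already for rectilinear distances in
the plane~\cite{IPS}. Longest tours behave differently. The following is the
main theorem of Barvinok, Fekete, Johnson, Tamir, Woeginger, and
Woodroofe~\cite{BFJTWW}; see also the conference version~\cite{BJWW}.

\begin{theo}
\label{th:old}
For every fixed polyhedral norm on $\Rd$ with $f\ge4$ facets, a longest tour
through $n$ given points can be constructed in time $O(n^{f-2}\log n)$.
\end{theo}

The condition $f\ge 4$ is automatic for $d\ge2$, and it appears in~\cite{BFJTWW}
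as the assumption that there are $f/2\ge2$ ``tunnels.'' (For $f=2$ the bound
would not leave time to write down a tour.) The same paper obtains
$O(n^{2f-2}\log n)$ for quasi-norms, and a separate geometric argument, due to
Fekete~\cite{F99}, gives $O(n)$ for planar norms with four facets.

The proof of Theorem~\ref{th:old} in~\cite{BFJTWW} enumerates $O(n^{f-3})$
subproblems, each specified by a connecting tree, the cities on that tree, and
part of a degree sequence. A subproblem is a parametric transportation problem.
It is solved by a search over a concave function, each value of which is
computed with Zemel's linear-time algorithm for the dual linear
program~\cite{Zemel}. A further algorithm recovers a primal solution. We replace
all of this by two short lemmas and a loop over the cities, and prove the
following.

\begin{theo}
\label{th:main}
Let $H$ be a fixed set of $f$ vectors in $\Rd$, and let distances be given
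by~{\rm(\ref{eq:dist})}. Then a longest tour through $n$ given points can be
constructed deterministically in time $O(n\log n)$.
\end{theo}

This contains Theorem~\ref{th:old} as well as the bound for quasi-norms. The
only outside facts in the proof are Euler's theorem on closed walks and the
existence of balanced search trees (see~\cite{CLRS}). Even the search trees can
be dropped if one only wants the bounds of~\cite{BFJTWW}.

Several ingredients have been used before. The translation of tours into
Eulerian graphs on the facets is a directed form of the tunnel construction
in~\cite{BFJTWW}. The closest later work is that of Kowalik, Li, Nadara,
Smulewicz, and Wahlstr\"om~\cite{KLNSW} on the Many Visits TSP, and its
extension by Mannens, Nederlof, Swennenhuis, and Szil\'agyi~\cite{MNSS} to
connected flows. They show that some optimal connected flow lies close to an
optimal unrestricted flow, by splitting the difference into cycles and keeping
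those needed for a spanning tree. Lemma~\ref{le:near} below adapts this
argument. Guessing the set of hub vertices in use, and confining changes to a
bounded set of vertices, also appear in~\cite{MNSS}. In fact our problem can be
written as a connected flow problem with a vertex cover of size $f$, so for
integer data~\cite{MNSS} yields time $f^{O(f)}$ times a polynomial in the input
size. That algorithm computes a minimum cost flow and then runs a dynamic
program over partitions. Near-linear bounds can also be reached through the
general theory of block-structured integer programs~\cite{CEHRW}. Finally,
\'Custi\'c, Klinz, and Woeginger~\cite{CKW} exploit, for a related assignment
problem, the fact that feasibility does not depend on the names of the points;
and adding sources one at a time, with a priority queue for each pair of sinks,
is familiar from transportation problems with few sinks~\cite{Brenner}.

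What simplifies matters here is the choice of what to compare. We compare the
optimum for $i$ cities with the optimum for $i-1$ cities, rather than with a
relaxation. The two are so close that brute force leads from one to the other,
and so there is no relaxation to solve.

Section~\ref{sec:label} restates the problem in terms of labelings.
Section~\ref{sec:alg} proves the two lemmas and Theorem~\ref{th:main}, and
notes an extension. Section~\ref{sec:conc} lists some remaining questions.

\section{The Labeling Problem}
\label{sec:label}

Let $C$ be a nonempty set of cities and $V$ a nonempty subset of $H$. A {\em
labeling\/} $\sigma$ of $C$ over $V$ gives each city $c$ an {\em arc\/}
$\sigma(c)=(a,b)\in V\times V$, with {\em tail\/} $a$ and {\em head\/} $b$.
These $|C|$ arcs form a directed multigraph $G(\sigma)$ with vertex set $V$, in
which loops are allowed. The {\em weight\/} of the labeling is
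\[
w(\sigma)=\sum_{c\in C} w(c,\sigma(c)),
\qquad\mbox{where}\qquad w(c,(a,b))=c\cdot b-c\cdot a .
\]
We call $\sigma$ {\em feasible\/} if
\begin{quote}
\begin{itemize}\itemsep=0.2ex
\item[(L1)] every vertex of $G(\sigma)$ has indegree equal to outdegree, and
\item[(L2)] $G(\sigma)$ is connected when directions are ignored.
\end{itemize}
\end{quote}
By Euler's theorem, this holds exactly when the arcs can be arranged into one
closed walk that visits all of $V$, and such a walk can be found in linear time.
In particular, feasibility requires $|V|\le|C|$. A labeling is {\em optimal\/}
if it has maximum weight among the feasible labelings with the same $C$ and $V$.

\begin{lemm}
\label{le:label}
The length of any tour is the weight of a feasible labeling over some
$V\subseteq H$. Conversely, any feasible labeling can be turned in linear time
into a tour whose length is at least its weight.
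\end{lemm}

\begin{proof}
For any tour $c_1,\ldots,c_n$ and any $h_1,\ldots,h_n\in H$, with indices taken
modulo $n$,
\begin{equation}
\label{eq:sum}
\sum_{i=1}^n w(c_i,(h_{i-1},h_i))
\;=\;\sum_{i=1}^n (c_i-c_{i+1})\cdot h_i
\;\le\;\sum_{i=1}^n \dist(c_i,c_{i+1}).
\end{equation}
Given a tour, choose each $h_i$ to attain the maximum in~(\ref{eq:dist}) for the
pair $c_i,c_{i+1}$. Then $\sigma(c_i)=(h_{i-1},h_i)$ is a feasible labeling over
$\{h_1,\ldots,h_n\}$, and (\ref{eq:sum}) holds with equality. Given a feasible
labeling, list the cities in the order in which their arcs occur on the closed
walk, and apply~(\ref{eq:sum}).
\end{proof}

Thus it is enough to find an optimal labeling over each of the at most $2^f$
sets $V$.

\section{An $O(n\log n)$ Algorithm}
\label{sec:alg}

\subsection{Inserting One City}
\label{subsec:insert}

Fix $V$, and put $K=4f^2$. Suppose that we have an optimal labeling of $C$ and
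that a new city $z$ arrives. Give $z$ a loop at any vertex of $V$, and call the
resulting labeling $\sigma$. Adding or deleting a loop affects neither (L1) nor
(L2). Hence $\sigma$ is feasible, and
\begin{equation}
\label{eq:loop}
w(\sigma')\le w(\sigma)\quad
\mbox{for every feasible labeling $\sigma'$ of $C\cup\{z\}$ with
$\sigma'(z)=\sigma(z)$.}
\end{equation}
We say that a labeling $\tau$ {\em changes\/} the city $c$ if
$\tau(c)\ne\sigma(c)$. The first lemma shows that few cities have to be changed.

\begin{lemm}
\label{le:near}
Some optimal labeling of $C\cup\{z\}$ changes at most $K$ cities.
\end{lemm}

\begin{proof}
A labeling $\tau$ is obtained from $\sigma$ by a set of {\em moves}, one for
each head and each tail on which the two disagree. Choose an optimal $\tau$ with
the fewest moves.

The {\em excess\/} of a vertex is its indegree minus its outdegree. Moving a
head from $u$ to $v$, or a tail from $v$ to $u$, transfers one unit of excess
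from $u$ to $v$. Draw such a move as an arrow $u\to v$. All excesses are zero in
both $\sigma$ and $\tau$, so as many arrows enter each vertex as leave it. The
arrows can therefore be partitioned into simple directed cycles, each with at
most $f$ arrows.

Choose a spanning tree of $G(\sigma)$ and one of $G(\tau)$, ignoring directions.
{\em Mark\/} the cities that supply the arcs of these trees, and also mark $z$.
Fewer than $2f$ cities are marked, and each has at most two moves.

Suppose that some cycle contains no move of a marked city. Perform the moves of
this cycle in $\sigma$ to get $\sigma'$, and undo them in $\tau$ to get $\tau'$.
Both new labelings satisfy (L1), because transfers around a cycle cancel. Both
satisfy (L2), because the trees are untouched. Since $w(c,(a,b))$ is a head term
plus a tail term, the effect of a move on the weight does not depend on the
other moves. As $\sigma'(z)=\sigma(z)$, we get from~(\ref{eq:loop}) that
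\[
w(\tau)-w(\tau')=w(\sigma')-w(\sigma)\le 0 .
\]
So $\tau'$ is optimal and has fewer moves than $\tau$, a contradiction.

Hence every cycle contains a move of a marked city. There are thus fewer than
$4f$ cycles, and fewer than $4f^2=K$ moves.
\end{proof}

The second lemma tells us where to look for these cities. For distinct arcs
$s,t\in V\times V$, let $L(s,t)$ be the list of all $c\in C\cup\{z\}$ with
$\sigma(c)=s$, in nonincreasing order of the {\em gain\/} $w(c,t)-w(c,s)$. Ties
are broken by position in the input. A city is a {\em candidate\/} if it is
among the first $K$ entries of at least one list. There are at most $Kf^4$
candidates.

\begin{lemm}
\label{le:cand}
Some optimal labeling of $C\cup\{z\}$ changes at most $K$ cities, all of which
are candidates.
\end{lemm}

\begin{proof}
Among the labelings provided by Lemma~\ref{le:near}, let $\tau$ change the
fewest non-candidates. Suppose that it changes a non-candidate $c$, from $s$ to
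$t$. Then $c$ comes after the first $K$ entries of $L(s,t)$. At most $K-1$ of
these entries are changed, so one of them, say $c'$, has
$\tau(c')=\sigma(c')=s$. Swap the arcs of $c$ and $c'$ in $\tau$. The multigraph
stays the same, and the weight does not decrease, since the gain of $c'$ is at
least that of $c$. The new labeling is therefore optimal. It changes the
candidate $c'$ instead of $c$, contrary to the choice of $\tau$.
\end{proof}

\subsection{The Algorithm}
\label{subsec:alg}

Number the cities $c_1,\ldots,c_n$ arbitrarily. For each nonempty
$V\subseteq H$ of size $p\le n$, do the following.
\begin{quote}
\begin{enumerate}\itemsep=0.2ex
\item Find an optimal labeling of $\{c_1,\ldots,c_p\}$ over $V$ by exhaustive
search. (A cycle through $V$ shows that a feasible one exists.)
\item For $i=p+1,\ldots,n$, give $c_i$ a loop, try all ways of changing at most
$K$ candidates, and keep a feasible result of largest weight.
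\end{enumerate}
\end{quote}
Then take the heaviest of the final labelings and convert it into a tour.

By Lemma~\ref{le:cand} and induction, the labeling held after inserting $c_i$ is
optimal for $\{c_1,\ldots,c_i\}$ over $V$. By Lemma~\ref{le:label}, the output
is a longest tour.

For the running time, recall that $f$ and $K$ are constants. Step~1 takes
constant time, and each insertion in Step~2 makes a constant number of trials.
We store the multiplicity in $G(\sigma)$ of each of the $p^2$ possible arcs.
Conditions (L1) and (L2) depend only on this table, and a trial alters the
weight by a sum of at most $K$ gains. So each trial takes constant time.

It remains to find the candidates. Scanning all cities takes time $O(n)$ per
insertion and $O(n^2)$ in total, which already proves Theorem~\ref{th:old}. To
do better, keep each list $L(s,t)$ in a balanced search tree. A city belongs to
fewer than $f^2$ lists, and its keys depend only on the city and its own arc.
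Entering $c_i$, reading the first $K$ entries of every list, and refiling the at
most $K$ changed cities therefore take $O(\log n)$ time in all. This proves
Theorem~\ref{th:main}. \hfill$\Box$

\subsection{An Extension}
\label{subsec:ext}

Geometry entered only through the shape of formula~(\ref{eq:dist}). Let $H$ be
any set of size $f$, and suppose that
\begin{equation}
\label{eq:general}
\dist(c,c')=\max_{h\in H}\ \big(A(c,h)+B(c',h)\big)
\end{equation}
for given real numbers $A(c,h)$ and $B(c,h)$. Put $w(c,(a,b))=A(c,b)+B(c,a)$.
The middle term of~(\ref{eq:sum}) becomes
$\sum_i \big(A(c_i,h_i)+B(c_{i+1},h_i)\big)$, and the rest of the proof is
unchanged. The {\em Tunneling TSP\/} of~\cite{BFJTWW} with $k$ tunnels is the
case in which $H$ consists of the $2k$ pairs of a tunnel and a direction of
travel through it.

\begin{coro}
\label{co:tunnel}
For fixed $f$, the Maximum TSP with distances of the
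form~{\rm(\ref{eq:general})} can be solved in time $O(n\log n)$. In particular,
this holds for the Tunneling TSP with any fixed number of tunnels.
\end{coro}

\section{Conclusion}
\label{sec:conc}

Under a fixed polyhedral norm or quasi-norm, a longest tour can be built by
inserting the cities in any order and making a bounded repair after each
insertion. This gives an elementary proof of the main theorem of~\cite{BFJTWW}
and removes $f$ from the exponent of $n$.

We have made no attempt to keep the constants small: an insertion makes up to
$(Kf^6+1)^K=f^{O(f^2)}$ trials. Some superpolynomial dependence on $f$ is
unavoidable unless P${}={}$NP, since the problem is NP-hard in $\mathbb{R}^3$
when the unit ball is part of the input~\cite{BFJTWW}. Still, the dependence on
$f$ in~\cite{MNSS} is better than ours, and it would be interesting to match it
with an equally short proof. Our bound also stays a logarithmic factor above the
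linear time known for planar norms with four facets~\cite{F99,BFJTWW}. Can an
argument of the present kind give linear time for every polyhedral norm?

\end{document}
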